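\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cc}{\overline{\chi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Lov\'asz Number Does Not Approximate \\ the Index Coding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The broadcast rate of an index coding problem and the Lov\'asz number of its side information graph both lie between the independence number and the clique covering number. It is shown that the two can nevertheless differ by a factor of $n^{1-o(1)}$ in either direction, which is the largest possible exponent for $n$ messages. For every $\epsilon>0$, an explicit undirected graph is constructed whose Lov\'asz number is polylogarithmic in $n$, but for which every index code, linear or not and of any block length, has broadcast rate at least $n^{1-\epsilon}$. The complement of this graph has Lov\'asz number within a polylogarithmic factor of $n$ and a scalar linear code of length $n^\epsilon$ over every field. A second construction has broadcast rate at least $n^{1-\epsilon}$ while the vector chromatic number of its complement is bounded. The proofs rest on an outer bound in which unknown messages from other parts of the graph stand in for messages that a receiver knows. Consequences are discussed for semidefinite programming hierarchies, the Shannon capacity of graphs, and the quantum chromatic number.
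\end{abstract}

\section{Introduction}

In index coding, one server holds messages $x_i\in\{0,1\}^{t_i}$, indexed by a set $V$ of size $n$, and sends a single $r$-bit string $y$ to $n$ receivers. Receiver $i$ already has the messages $x(A_i)=(x_j: j\in A_i)$ for some $A_i\subseteq V\setminus\{i\}$, and has to find $x_i$. A \emph{$((t_i),r)$ index code} is an encoder that computes $y$ from all the messages, together with decoders that always recover $x_i$ from $(y,x(A_i))$. Nothing is assumed about the form of these maps. The \emph{capacity region} $\Cr(G)$ is the closure of the set of rate tuples with $R_i\le t_i/r$ for some code, and the \emph{broadcast rate} $\beta(G)$ is the infimum of $r/t$ over codes with $t_i=t$ for all $i$. Here $G$ is the \emph{side information graph}, which has an edge $j\to i$ whenever $j\in A_i$. All graphs constructed in this paper are undirected, that is, $j\in A_i$ iff $i\in A_j$. We write $\Gb$ for the complement of $G$, and $\log$ for the binary logarithm.

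The problem goes back to Birk and Kol \cite{BK}; see \cite{AKbook} for a survey. Its capacity is understood for small problems \cite{ABKSW} and for problems assembled from smaller ones. In particular, Arbabjolfaei and Kim \cite{AK} determined the capacity region of a generalized lexicographic product from those of its factors. For a general graph, however, it is undecidable whether $\beta(G)$ is below a given integer \cite[Th.~9]{Undec}, and the best known efficient algorithm approximates $\beta(G)$ only within a factor of $O(n/\log^2 n)$ \cite{BKL13,ChH}. It is therefore natural to look for a tractable graph parameter that follows $\beta$ more closely.

The leading candidate is the \emph{Lov\'asz number} \cite{Lovasz}
\begin{equation}\label{eq:theta}
\vartheta(G)=\min \max_{i\in V}\frac{\|u_i\|^2}{\ip{c}{u_i}^2},
\end{equation}
where the minimum is over unit vectors $c$ and nonzero real vectors $u_i$ such that $\ip{u_i}{u_j}=0$ for all distinct nonadjacent $i,j$. A close relative is the \emph{vector chromatic number} of $\Gb$ \cite{KMS}, which we denote by $\vartheta'(G)$. It is the infimum of all $k>1$ for which there are unit vectors $v_i$ with $\ip{v_i}{v_j}\le -1/(k-1)$ for all distinct nonadjacent $i,j$. Both are values of semidefinite programs. With $\alpha$ the independence number and $\cc$ the clique covering number,
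\[
\alpha(G)\le\vartheta'(G)\le\vartheta(G)\le\cc(G)
\qquad\text{and}\qquad
\alpha(G)\le\beta(G)\le\cc(G).
\]
Semidefinite programs of this kind were used by Chlamt\'a\v{c} and Haviv \cite{CH} to design linear index codes.

The Lov\'asz number can miss either end of this interval by a factor of $n^{1-o(1)}$, as shown by Feige \cite{Feige}; see also \cite{KMS,FLS} for vector colorings. These results say nothing about $\beta$, which may sit anywhere in the interval. The separations known to us for $\beta$ itself are much smaller. The pentagon has $\beta=5/2$ \cite{BKL13} and $\vartheta=\sqrt5$, so its lexicographic powers \cite{BKL11,AK} have $\beta/\vartheta\ge n^{0.069}$. In the other direction, the graphs of Lubetzky and Stav \cite{LS} give $\vartheta/\beta\ge n^{1/2-o(1)}$.

More is known for scalar linear codes, whose optimal length is the \emph{minrank} of Haemers \cite{Haemers,BBJK}. On random graphs the minrank exceeds $\vartheta$ by a factor of order $\sqrt n/\log n$ \cite{GRW}. Closest to the present work, Haviv \cite{Haviv} constructed graphs with bounded $\vartheta$ and minrank at least $n^\delta$, for some fixed $\delta>0$, over certain prime fields. Lower bounds on the minrank do not carry over to $\beta$, since the two can differ by a factor of $n^{1-o(1)}$ \cite{LS}.

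This paper determines the exponent of the worst-case gap in both directions. Theorem~\ref{thm:main} gives one explicit family with $\beta(G)/\vartheta(G)=n^{1-o(1)}$ and $\vartheta(\Gb)/\beta(\Gb)=n^{1-o(1)}$. Theorem~\ref{thm:vector} shows that $\beta(G)$ can be as large as $n^{1-\epsilon}$ even when $\vartheta'(G)$ is bounded.

The proofs use two ideas. The first, Theorem~\ref{thm:outer}, modifies the familiar fact that broadcast rates add up when the receivers of one part know no message of another part (see \cite[Sec.~III-B]{AK} and \cite{TSG}). We let the second part know \emph{all} of the first, and ask instead that it know nothing of the first parts of many other, similar splits. These serve as proxies, and a telescoping sum shows that the substitution costs little on average. The second idea is to choose the proxies by evaluating low-degree polynomials, as in the designs of Nisan and Wigderson \cite{NW}. Two vertices then meet in so few proxy groups that a truncated Fourier expansion gives an orthogonal representation.

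Section~\ref{sec:main} defines the graphs and states the results, and Section~\ref{sec:ex} discusses special cases and consequences. Section~\ref{sec:outer} establishes the outer bound. Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove Theorems~\ref{thm:main} and~\ref{thm:vector}, and Section~\ref{sec:conc} lists what remains open. A lemma on vector colorings is proved in the Appendix.

\section{Main Result}\label{sec:main}

We first describe a way to generate a graph from a labeled tree and then state the two separations.

\subsection{Grouped Trees}

Consider a rooted tree in which every internal node $u$ has two children, $u0$ and $u1$. Let $V$ be its set of leaves and let $V(u)$ be the set of leaves at or below $u$.

\begin{definition}[Grouped tree]
A \emph{grouped tree} $\Tc$ is such a tree together with a partition of its internal nodes into $\Lambda$ \emph{groups}, such that $V(u)\cap V(u')=\emptyset$ for distinct nodes $u,u'$ of the same group. The \emph{proxy set} of an internal node $u$ is
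\[
T_u=\bigcup_{u'\ne u\text{ in the group of }u}V(u'0).
\]
Two leaves \emph{conflict} if, for some $u$, one of them is in $V(u1)$ and the other is in $T_u$. The graph $G(\Tc)$ has vertex set $V$, and two distinct leaves are adjacent iff they do not conflict.
\end{definition}

Thus, node $u$ creates no conflict between its own two halves. It creates conflicts only between its right half and the left halves of the other members of its group.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $g\ge1$ and $d\ge3$ be integers, and let $q=2^g$, $n=q^d$, and $\theta=(g+1)^{(d-1)(d-2)/2}$. There is an explicit undirected graph $G=G_{g,d}$ on $n$ vertices such that
\begin{align}
\frac{n}{dq^2}\le\beta(G)&\le\frac{n}{q^2}, & \vartheta(G)&\le\theta, \label{eq:G}\\
q^2\le\beta(\Gb)&\le 2dq^2, & \vartheta(\Gb)&\ge\frac n\theta. \label{eq:Gbar}
\end{align}
The upper bound on $\beta(\Gb)$ is achieved by a scalar linear code over every field. Moreover, $\alpha(G)\le d^{2^{d-1}}$.
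\end{theorem}

\begin{remark}
Fix $d>2/\epsilon$ and let $g\to\infty$. Then $\beta(G)\ge n^{1-\epsilon}$ and $\beta(\Gb)\le n^\epsilon$, while $\vartheta(G)\le(\log n)^{d^2/2}$ and $\alpha(G)$ stays bounded.
\end{remark}

For the vector chromatic number, the polylogarithmic bound can be replaced by a constant.

\begin{theorem}\label{thm:vector}
For every $\epsilon>0$ there is a constant $C$ such that, for infinitely many $n$, some undirected graph $G$ on $n$ vertices satisfies
\[
\vartheta'(G)\le C\qquad\text{and}\qquad\beta(G)\ge n^{1-\epsilon}.
\]
\end{theorem}

\begin{remark}
If $\vartheta'(G)\le k$ with $k\ge3$, then the rounding algorithm of Karger, Motwani, and Sudan \cite{KMS} finds a clique cover, and hence an index code, of length $n^{1-3/(k+1)}$ up to polylogarithmic factors. The constant $C$ must therefore grow as $\epsilon\to0$. Conversely, Theorem~\ref{thm:vector} shows that the exponent in any such guarantee has to approach one as $k$ grows, even if arbitrary nonlinear codes are allowed.
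\end{remark}

Letting $d$ grow with $g$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{coro:ratio}
For infinitely many $n$, there is an undirected graph $G$ on $n$ vertices with
\[
\min\Bigl\{\frac{\beta(G)}{\vartheta(G)},\ \frac{\vartheta(\Gb)}{\beta(\Gb)}\Bigr\}
\ge n\cdot 2^{-O\left((\log n)^{2/3}(\log\log n)^{1/3}\right)}.
\]
\end{corollary}

\begin{proof}
Take $d=\lceil\sqrt{g/\log g}\,\rceil$ for large $g$. Then both $\theta$ and $2dq^2$ are $2^{O(g)}$. Since $\log n=gd$, we have $g=O((\log n)^{2/3}(\log\log n)^{1/3})$.
\end{proof}

Both $\beta$ and $\vartheta$ take values in $[1,n]$, so neither ratio can exceed $n$.

\section{Examples}\label{sec:ex}

\subsection{Three Levels}

For $d=3$, Theorem~\ref{thm:main} gives
\[
\tfrac13 n^{1/3}\le\beta(G)\le n^{1/3}
\qquad\text{and}\qquad
\vartheta(G)\le 1+\tfrac13\log n.
\]
The argument in Section~\ref{subsec:alpha} shows that $\alpha(G)\le2$ in this case. Clique covering is optimal here up to a factor of three, although no three vertices are independent.

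\subsection{Semidefinite Programming Hierarchies}

Strengthening $\vartheta$ toward either end of its interval does not help. Let $\phi$ be a graph parameter such that either $\alpha\le\phi\le\vartheta$ on all graphs or $\vartheta\le\phi\le\cc$ on all graphs. This covers every level of every hierarchy that refines $\vartheta$ as a relaxation of the independence number or of the clique covering number.

\begin{corollary}
There are no $\epsilon>0$ and scaling factors $c_n>0$ such that
\[
c_n\phi(G)\le\beta(G)\le n^{1-\epsilon}c_n\phi(G)
\]
for all large $n$ and all undirected graphs $G$ on $n$ vertices.
\end{corollary}

\begin{proof}
Let $G$ be as in Corollary~\ref{coro:ratio}. In the first case, the edgeless graph has $\phi=\beta=n$ and forces $c_n\le1$. But $\beta(G)/\phi(G)\ge n^{1-o(1)}$. In the second case, the complete graph has $\phi=\beta=1$ and forces $c_n\ge n^{\epsilon-1}$. But $c_n\le\beta(\Gb)/\phi(\Gb)\le n^{-1+o(1)}$.
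\end{proof}

\subsection{Bounds on the Shannon Capacity}\label{subsec:shannon}

A matrix over a field $\Fb$, made of $t\times t$ blocks $M_{ij}$ for $i,j\in V$, \emph{fits} $G$ if $M_{ii}=I$ for all $i$ and $M_{ij}=0$ for all distinct nonadjacent $i,j$. The minrank is the least rank of such a matrix with $t=1$. The \emph{fractional Haemers bound} is the infimum of $\operatorname{rank}(M)/t$ over all $t$ \cite{BC}. Like $\vartheta$, both are upper bounds on the Shannon capacity $\Theta$ of the graph \cite{Lovasz,Haemers,BC}.

By Remark~\ref{rmk:rank} below, the lower bounds on $\beta(G)$ in Theorems~\ref{thm:main} and~\ref{thm:vector} also hold for the fractional Haemers bound over every field, including $\mathbb{R}$ and $\mathbb{C}$. Hence, for the graph $G$ in Corollary~\ref{coro:ratio}, $\Theta(G)=n^{o(1)}$ while all Haemers bounds are $n^{1-o(1)}$. For its complement the roles are exchanged: the minrank over every field, and thus $\Theta(\Gb)$, is $n^{o(1)}$, while $\vartheta(\Gb)=n^{1-o(1)}$.

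\subsection{Orthogonal Representations and Quantum Colorings}

Suppose that each vertex is assigned a $t$-dimensional subspace of $\mathbb{C}^D$, and that the subspaces of distinct nonadjacent vertices of $G$ are orthogonal. The Gram matrix of their orthonormal bases fits $G$ and has rank at most $D$. The same lower bounds therefore apply to $D/t$, that is, to the orthogonality dimension and the projective rank of $\Gb$. The latter is at most the quantum chromatic number \cite{MR}. In particular, by Theorem~\ref{thm:vector}, a graph with bounded vector chromatic number can have quantum chromatic number at least $n^{1-\epsilon}$.

\section{An Outer Bound Based on Proxies}\label{sec:outer}

The following bound holds for directed graphs as well.

\begin{theorem}\label{thm:outer}
Let $\Tc$ be a grouped tree with leaf set $V$ and $\Lambda$ groups. Let $G$ be an index coding problem on $V$ such that
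\begin{equation}\label{eq:proxy}
A_v\cap T_u=\emptyset\quad\text{for every internal node $u$ and every } v\in V(u1).
\end{equation}
Then every rate tuple in $\Cr(G)$ satisfies $\sum_{v\in V}R_v\le\Lambda+1$. In particular,
\[
\beta(G(\Tc))\ge\frac{n}{\Lambda+1}.
\]
\end{theorem}

We use only the polymatroid axioms, in the manner of \cite{BKL13,ABKSW}. Let $\rho$ be a nondecreasing submodular function on the subsets of $V$ with $\rho(\emptyset)=0$, and write $\rho(S\,|\,Z)=\rho(S\cup Z)-\rho(Z)$. This quantity is nondecreasing in $S$ and nonincreasing in $Z$.

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:proxy}, and suppose that
\begin{equation}\label{eq:decode}
\rho(\{v\}\,|\,Z)\ge t_v\quad\text{whenever } Z\subseteq V\setminus(A_v\cup\{v\}).
\end{equation}
Then $\sum_{v\in V}t_v\le(\Lambda+1)\rho(V)$.
\end{lemma}

\begin{proof}
For an internal node $u$, let
\[
e_u=\rho(V(u0)\,|\,T_u).
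\]
This measures how far the proxy set is from spanning the left half of $u$. If $u_1,\dots,u_k$ are the members of one group, then
\[
\sum_{i=1}^k e_{u_i}\le\sum_{i=1}^k\rho\Bigl(V(u_i0)\,\Big|\,\bigcup_{j<i}V(u_j0)\Bigr)\le\rho(V),
\]
because the middle sum telescopes. Summing over the groups,
\begin{equation}\label{eq:budget}
\sum_u e_u\le\Lambda\rho(V).
\end{equation}

Define sets $Z_u$ from the root down, by $Z_{\mathrm{root}}=\emptyset$, $Z_{u0}=Z_u$, and $Z_{u1}=Z_u\cup T_u$. We claim that for every node $u$,
\begin{equation}\label{eq:claim}
\rho(V(u)\,|\,Z_u)\ge\sum_{v\in V(u)}t_v-\sum_{w}e_w,
\end{equation}
where $w$ ranges over the internal nodes at or below $u$.

For a leaf $v$, the set $Z_v$ is the union of the sets $T_w$ with $v\in V(w1)$. It avoids $A_v$ by \eqref{eq:proxy}. It also avoids $v$, since members of a group have disjoint leaf sets. Thus \eqref{eq:claim} follows from \eqref{eq:decode}.

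For an internal node $u$, abbreviate $L=V(u0)$, $R=V(u1)$, $Z=Z_u$, and $T=T_u$. Then
\begin{align*}
\rho(R\,|\,Z\cup L)&\ge\rho(R\,|\,Z\cup T\cup L)\\
&=\rho(L\cup R\,|\,Z\cup T)-\rho(L\,|\,Z\cup T)\\
&\ge\rho(R\,|\,Z\cup T)-e_u.
\end{align*}
Adding $\rho(L\,|\,Z)$ to both sides gives
\[
\rho(V(u)\,|\,Z_u)\ge\rho(V(u0)\,|\,Z_{u0})+\rho(V(u1)\,|\,Z_{u1})-e_u,
\]
and \eqref{eq:claim} follows by induction. The lemma is \eqref{eq:claim} at the root, combined with \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Consider any $((t_v),r)$ index code. Let $X_v$, $v\in V$, be independent uniform messages, let $Y$ be the encoder output, and set
\[
\rho(S)=H(Y\,|\,X(V\setminus S)).
\]
Then $\rho(\emptyset)=0$ and $\rho(V)=H(Y)\le r$. For $v\notin Z$, put $K=V\setminus(Z\cup\{v\})$. By the independence of the messages,
\[
\rho(\{v\}\,|\,Z)=I(X_v;Y\,|\,X(K))=I(X_v;Y,X(K)).
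\]
This is nonnegative and does not increase as $Z$ grows, so $\rho$ is nondecreasing and submodular. If $Z$ avoids $A_v$, then $A_v\subseteq K$, the pair $(Y,X(K))$ determines $X_v$, and the mutual information equals $t_v$. Lemma~\ref{lem:poly} now gives $\sum_v t_v\le(\Lambda+1)r$. Finally, $G(\Tc)$ satisfies \eqref{eq:proxy} by definition.
\end{proof}

\begin{remark}\label{rmk:rank}
Let $M$ be a matrix with $t\times t$ blocks that fits $G(\Tc)$ over any field, and let $\rho(S)$ be the rank of the block columns indexed by $S$. If $Z$ contains neither $v$ nor a neighbor of $v$, then block row $v$ is zero on $Z$ and is the identity on $v$. Hence \eqref{eq:decode} holds with $t_v=t$, and Lemma~\ref{lem:poly} gives $\operatorname{rank}(M)/t\ge n/(\Lambda+1)$.
\end{remark}

The same tree also yields a short code for the complement.

\begin{lemma}\label{lem:complement}
Over every field, the minrank of the complement of $G(\Tc)$ is at most $2\Lambda+1$.
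\end{lemma}

\begin{proof}
For a group $\gamma$, let $a_\gamma$ and $b_\gamma$ be the indicator vectors of $\bigcup_{u\in\gamma}V(u0)$ and $\bigcup_{u\in\gamma}V(u1)$. With $J$ the all-one matrix, let
\[
M=J-\sum_\gamma\bigl(a_\gamma b_\gamma^{T}+b_\gamma a_\gamma^{T}\bigr).
\]
This integer matrix has rank at most $2\Lambda+1$ over every field. Since $a_\gamma$ and $b_\gamma$ have disjoint supports, $M_{vv}=1$. For $v\ne v'$, the $(v,v')$ entry of the sum counts the ordered pairs $(u,u')$ of nodes in a common group such that one of $v,v'$ is in $V(u1)$ and the other is in $V(u'0)$. Exactly one of these pairs has $u=u'$, namely the one given by the lowest common ancestor of $v$ and $v'$. Any other pair makes $v$ and $v'$ conflict. Hence $M_{vv'}=0$ whenever $v$ and $v'$ are adjacent in $G(\Tc)$, so $M$ fits the complement.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

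\subsection{Construction}

Identify the field $\Fb_q$ with $\{0,1\}^g$ in any way. The vertex set is $V=\Fb_q^d$, viewed as the set of leaves of the complete binary tree of depth $gd$. For $z=(z_1,\dots,z_d)$ and $l\in[d]$, write $z^{l-1}=(z_1,\dots,z_{l-1})$ and define the polynomial
\[
f_{z^{l-1}}(X)=\sum_{j=1}^{l-1}z_jX^{j-1}.
\]
Distinct prefixes of length $l-1$ give distinct polynomials of degree at most $l-2$, which agree on at most $l-2$ points.

There are $q-1$ binary strings $p$ of length less than $g$, including the empty one. Assign to them distinct nonzero elements $\xi_p\in\Fb_q$. Every internal node of the tree is a pair $(z^{l-1},p)$ with $l\in[d]$, and we place it in the group named
\[
\bigl(l,\ p,\ f_{z^{l-1}}(\xi_p)\bigr).
\]
Members of a group have the same depth, so their leaf sets are disjoint. There are at most $dq(q-1)$ groups, and therefore
\begin{equation}\label{eq:Lambda}
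\Lambda+1\le dq^2.
\end{equation}
Let $G_{g,d}$ be the graph of this grouped tree. Explicitly, say that $z$ and $w$ \emph{conflict at level $l$} if
\begin{equation}\label{eq:conflict}
z^{l-1}\ne w^{l-1},\qquad z_l\ne w_l,\qquad f_{z^{l-1}}(\xi_p)=f_{w^{l-1}}(\xi_p),
\end{equation}
where $p$ is the longest common prefix of the binary strings $z_l$ and $w_l$. Two distinct vertices are nonadjacent iff they conflict at some level. No conflict occurs at level 1 or 2.

\subsection{Broadcast Rates}

Theorem~\ref{thm:outer} and \eqref{eq:Lambda} give $\beta(G)\ge n/(dq^2)$. Lemma~\ref{lem:complement} gives a matrix of rank at most $2dq^2$ that fits $\Gb$. Broadcasting the inner products of the message vector with a basis of its row space is a scalar linear code \cite{BBJK}. Taking the field to be $\Fb_2$ shows that $\beta(\Gb)\le2dq^2$.

Now consider the $q^2$ vertices with a given prefix $z^{d-2}$. By the first condition in \eqref{eq:conflict}, two of them can conflict only at level $d$. There the two polynomials differ by $cX^{d-2}$ with $c\neq0$, which does not vanish at any $\xi_p$. These vertices thus form a clique of $G$. It follows that $\beta(G)\le\cc(G)\le n/q^2$ and $\beta(\Gb)\ge\alpha(\Gb)\ge q^2$.

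\subsection{Lov\'asz Numbers}

Fix $l\in\{2,\dots,d\}$. For a vertex $z$, let
\[
L_l(z)=\bigl\{(p,f_{z^{l-1}}(\xi_p)) : p\text{ is a proper prefix of } z_l\bigr\},
\]
a set of $g$ pairs. For the pair $\lambda\in L_l(z)$ that belongs to $p$, let $\sigma_z(\lambda)=(-1)^b$, where $b$ is the bit that follows $p$ in $z_l$. Take orthonormal vectors $e_S$ indexed by sets $S$ of pairs, and define
\[
u_l(z)=\sum_{S\subseteq L_l(z),\ |S|\le l-2}\Bigl(\prod_{\lambda\in S}\sigma_z(\lambda)\Bigr)e_S .
\]
Then
\begin{equation}\label{eq:norm}
\ip{e_\emptyset}{u_l(z)}=1,\qquad \|u_l(z)\|^2=\sum_{j=0}^{l-2}\binom gj\le(g+1)^{l-2}.
\end{equation}

Suppose that $z$ and $w$ conflict at level $l$. Their polynomials are distinct, so $I=L_l(z)\cap L_l(w)$ has at most $l-2$ elements. Every subset of $I$ therefore occurs in both sums, and
\[
\ip{u_l(z)}{u_l(w)}=\sum_{S\subseteq I}\prod_{\lambda\in S}\sigma_z(\lambda)\sigma_w(\lambda)
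=\prod_{\lambda\in I}\bigl(1+\sigma_z(\lambda)\sigma_w(\lambda)\bigr).
\]
By \eqref{eq:conflict}, $I$ contains the pair that belongs to the longest common prefix of $z_l$ and $w_l$. The two signs differ on this pair, so the product is zero.

Consequently, the vectors $u(z)=u_2(z)\otimes\cdots\otimes u_d(z)$ are orthogonal for all distinct nonadjacent vertices. Taking $c=e_\emptyset\otimes\cdots\otimes e_\emptyset$ in \eqref{eq:theta} and using \eqref{eq:norm}, we obtain
\[
\vartheta(G)\le\prod_{l=2}^d(g+1)^{l-2}=\theta .
\]
The inequality $\vartheta(G)\vartheta(\Gb)\ge n$, which holds for all graphs \cite{Lovasz}, then gives $\vartheta(\Gb)\ge n/\theta$.

\subsection{Independence Number}\label{subsec:alpha}

We first show that a set $B$ of vertices that pairwise conflict at level $l\ge2$ has at most $2^{l-2}$ elements. The strings $z_l$, $z\in B$, are distinct. Call $p$ \emph{branching} if both $p0$ and $p1$ are prefixes of such strings. For a branching $p$, apply \eqref{eq:conflict} to each pair that has one vertex on each side. This shows that $f_{z^{l-1}}(\xi_p)$ is the same for all $z\in B$ such that $z_l$ extends $p$.

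If $|B|>2^{l-2}$, then some string has $l-1$ branching prefixes. Two vertices of $B$ that separate at the longest of them extend all $l-1$ of them. Their polynomials agree at $l-1$ points and are thus equal, which contradicts the first condition in \eqref{eq:conflict}.

Now color each pair in an independent set of $G$ by a level in $\{2,\dots,d\}$ at which it conflicts. There is no clique of size $2^{l-2}+1$ in color $l$. By the multicolor Ramsey bound $R(k_1+1,\dots,k_c+1)\le c^{k_1+\cdots+k_c}$ for $c\ge2$, the set has at most $d^{2^{d-1}}$ elements. For $d=3$ only level 3 occurs, and $\alpha(G)\le2$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:vector}}\label{sec:proof2}

The factor $g+1$ in \eqref{eq:norm} appears because, at each level, a vertex meets $g$ groups that have unrelated directions. We now make these directions correlated. The set systems used for this purpose are in the spirit of the generalized Kneser graphs in \cite{KMS}.

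\subsection{Construction}

Fix a multiple $b$ of 8 with $b>350/\epsilon$, and let $d=b^2/32$. Let $h$ be a large integer, and put
\[
m=bh,\qquad s=\lfloor e^{h/(3b)}\rfloor,\qquad n=s^d\le e^{m/96}.
\]
A binomial random variable with mean $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$. Greedy selection therefore gives the following two codes.
\begin{itemize}
\item There is a code $\mathcal W\subseteq[32]^m$ with at least $e^{m/96}$ words, any two of which agree in at most $m/16$ coordinates.
\item There is a code in $[b]^h$ with $s$ words, any two of which agree in at most $2h/b$ coordinates.
\end{itemize}
Identify $[m]$ with $[h]\times[b]$ and regard each word of the second code as the graph of a function from $[h]$ to $[b]$. This gives sets $U_1,\dots,U_s\subseteq[m]$ with
\begin{equation}\label{eq:design}
|U_a|=h,\qquad |U_a\cap U_{a'}|\le 2h/b\quad(a\ne a').
\end{equation}
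For each $l\in[d]$, fix an injection $z^{l-1}\mapsto W(z^{l-1})$ from $[s]^{l-1}$ into $\mathcal W$.

Let $V=[s]^d$. We turn the $s$-ary tree on $V$ into a binary one by attaching the children of each node one at a time. The internal nodes are the pairs $(z^{l-1},a)$ with $l\in[d]$ and $2\le a\le s$. The left half of this node consists of the vertices with prefix $z^{l-1}$ and $l$th entry less than $a$. Its right half consists of those with prefix $z^{l-1}$ and $l$th entry equal to $a$. We place the node in the group named
\[
\bigl(l,\ a,\ W(z^{l-1})|_{U_a}\bigr).
\]
Distinct members of a group have distinct prefixes of the same length, so this is a grouped tree. Let $G$ be its graph.

\subsection{Broadcast Rate}

We have $\Lambda+1\le ds\,32^h$. As $h\to\infty$,
\[
\frac{\log(ds\,32^h)}{\log n}\longrightarrow\frac{1/(3b)+\ln32}{b/96}<\frac{350}{b}<\epsilon .
\]
Hence Theorem~\ref{thm:outer} gives $\beta(G)\ge n^{1-\epsilon}$ for all large $h$.

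\subsection{Vector Coloring}

Let $E_l$ be the set of conflicting pairs created by the groups whose name starts with $l$. Take orthonormal vectors $e_{i,y}$ for $i\in[m]$ and $y\in[32]$, and put $\kappa=b/4$. For a vertex $z$ with $W=W(z^{l-1})$, define
\[
v_l(z)=\sum_{i=1}^m\bigl(\kappa\,\mathbf 1\{i\in U_{z_l}\}-1\bigr)e_{i,W_i}.
\]
Its squared norm is $\kappa^2h-2\kappa h+m=m(b+8)/16$.

Consider a pair in $E_l$, written as $\{z,z'\}$ with $z_l>z'_l$. Let $U=U_{z_l}$ and $U'=U_{z'_l}$, and let $Z$ be the set of coordinates in which $W(z^{l-1})$ and $W(z'^{\,l-1})$ agree. The two words are distinct, so $|Z|\le m/16$. The two nodes are in the same group, so $U\subseteq Z$. By \eqref{eq:design},
\begin{align*}
\ip{v_l(z)}{v_l(z')}
&=\kappa^2|U\cap U'|-\kappa|U|-\kappa|U'\cap Z|+|Z|\\
&\le\frac m8-\frac m4+\frac m{16}=-\frac m{16}.
\end{align*}
After normalization, the inner product is at most $-1/(b+8)$ on every pair in $E_l$. It remains to combine the $d$ levels, which is done by the following lemma. Its proof is in the Appendix.

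\begin{lemma}\label{lem:union}
Let $k\ge2$, and let the nonadjacent pairs of a graph $G$ be covered by sets $E_1,\dots,E_d$. Suppose that for each $l$ there are unit vectors, one for each vertex, whose inner product is at most $-1/(k-1)$ on every pair in $E_l$. Then $\vartheta'(G)\le\tau_d$, where $\tau_1=k$ and $\tau_{l+1}=(2\tau_l)^k$.
\end{lemma}

We apply the lemma with $k=b+9$. Since $k$ and $d$ depend only on $\epsilon$, so does $C=\tau_d$. This completes the proof of Theorem~\ref{thm:vector}.

\section{Concluding Remarks}\label{sec:conc}

Sandwiching by lexicographic products \cite{AK} relies on side information that is absent between two parts of a graph. Theorem~\ref{thm:outer} shows that it can be enough for the side information to be absent \emph{elsewhere}, provided that many splits share the same proxies. The Lov\'asz number does not detect this effect. Table~\ref{tb:gaps} compares the resulting separations with the earlier ones.

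\begin{table}[t]
\caption{Lower bounds on worst-case ratios over undirected graphs with $n$ vertices.}
\label{tb:gaps}
\centering
\begin{tabular}{c|c|c}
\hline
Ratio & Earlier bound & This paper\\
\hline
$\beta/\vartheta$ & $n^{0.069}$ \cite{BKL13,BKL11,AK} & $n^{1-o(1)}$\\
$\vartheta/\beta$ & $n^{1/2-o(1)}$ \cite{LS} & $n^{1-o(1)}$\\
minrank$/\vartheta$ & $n^{1/2-o(1)}$ \cite{GRW} & $n^{1-o(1)}$, over every field\\
\hline
\end{tabular}
\end{table}

Our results rule out a family of relaxations, not all efficient algorithms. The following questions are not settled here.
\begin{itemize}
\item Is it NP-hard to approximate $\beta$ within $n^{1-\epsilon}$? A grouped tree is a short certificate of a large broadcast rate, so such trees alone are unlikely to give a reduction from clique covering.
\item What is the broadcast rate of the random graph $G(n,1/2)$? Theorem~\ref{thm:outer} is useful only when there are large pairs of vertex sets with no side information between them, and random graphs have none.
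\item Can $\beta(G)$ be at least $n^{1-\epsilon}$ with $\vartheta(G)$ bounded? We obtain a polylogarithmic bound on $\vartheta$, and a constant bound only on $\vartheta'$.
\end{itemize}

\appendix[Proof of Lemma~\ref{lem:union}]

Call a symmetric matrix $K$ indexed by the vertices a \emph{$\tau$-kernel} for a set $E$ of pairs if
\[
K-J\succeq0,\qquad K_{vv}\le\tau\ \text{ for all } v,\qquad K_{vw}\le0\ \text{ for all }\{v,w\}\in E .
\]
Such a matrix is positive semidefinite, so all its entries are at most $\tau$ in absolute value. Let $\Gamma_l$ be the Gram matrix of the unit vectors given for $E_l$. Then $J+(k-1)\Gamma_1$ is a $\tau_1$-kernel for $E_1$.

Suppose that $K$ is a $\tau_l$-kernel for $E_1\cup\cdots\cup E_l$. Let $\mu=(k-1)\ln(2\tau_l)$, and let $P$ be the entrywise exponential of $\mu\Gamma_{l+1}$. The entries of $P$ are positive. By the Schur product theorem applied to the exponential series, $P-J\succeq0$. With $\odot$ denoting the entrywise product, define
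\[
K'=2\,K\odot P-J .
\]
Then
\[
K'-J=2\bigl((K-J)\odot P+(P-J)\bigr)\succeq0,
\]
and $K'_{vv}\le2\tau_le^{\mu}=\tau_{l+1}$. On $E_1\cup\cdots\cup E_l$, the entries of $K$ are nonpositive, and hence so are those of $K'$. On $E_{l+1}$,
\[
K'_{vw}\le2\tau_le^{-\mu/(k-1)}-1=0 .
\]
Thus $K'$ is a $\tau_{l+1}$-kernel for $E_1\cup\cdots\cup E_{l+1}$.

By induction, there is a $\tau_d$-kernel $K$ for all nonadjacent pairs of $G$. After its diagonal entries are increased to $\tau_d$, the matrix $(K-J)/(\tau_d-1)$ is the Gram matrix of unit vectors whose inner products on these pairs are at most $-1/(\tau_d-1)$. Hence $\vartheta'(G)\le\tau_d$.

\begin{thebibliography}{99}

\bibitem{BK} Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{AKbook} F.~Arbabjolfaei and Y.-H. Kim, ``Fundamentals of index coding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~14, 2018.

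\bibitem{ABKSW} F.~Arbabjolfaei, B.~Bandemer, Y.-H. Kim, E.~\c{S}a\c{s}o\u{g}lu, and L.~Wang, ``On the capacity region for index coding,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{AK} F.~Arbabjolfaei and Y.-H. Kim, ``Generalized lexicographic products and the index coding capacity,'' arXiv:1608.03689.

\bibitem{Undec} ``Undecidability of bag query containment and unconditional linear information inequalities,'' arXiv:2612.24918, 2026.

\bibitem{BKL13} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Broadcasting with side information: Bounding and approximating the broadcast rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{ChH} D.~Chawin and I.~Haviv, ``Improved approximation algorithms for index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{Lovasz} L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{KMS} D.~Karger, R.~Motwani, and M.~Sudan, ``Approximate graph coloring by semidefinite programming,'' \emph{J. ACM}, vol.~45, 1998.

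\bibitem{CH} E.~Chlamt\'a\v{c} and I.~Haviv, ``Linear index coding via semidefinite programming,'' \emph{Combin. Probab. Comput.}, vol.~23, 2014.

\bibitem{Feige} U.~Feige, ``Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function,'' \emph{Combinatorica}, vol.~17, 1997.

\bibitem{FLS} U.~Feige, M.~Langberg, and G.~Schechtman, ``Graphs with tiny vector chromatic numbers and huge chromatic numbers,'' \emph{SIAM J. Comput.}, vol.~33, 2004.

\bibitem{BKL11} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.

\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{Haemers} W.~Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

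\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{GRW} A.~Golovnev, O.~Regev, and O.~Weinstein, ``The minrank of random graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{Haviv} I.~Haviv, ``On minrank and the Lov\'asz theta function,'' in \emph{Proc. APPROX/RANDOM}, 2018.

\bibitem{TSG} M.~Tahmasbi, A.~Shahrasbi, and A.~Gohari, ``Critical graphs in index coding,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~33, 2015.

\bibitem{NW} N.~Nisan and A.~Wigderson, ``Hardness vs randomness,'' \emph{J. Comput. Syst. Sci.}, vol.~49, 1994.

\bibitem{BC} B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{MR} L.~Man\v{c}inska and D.~E. Roberson, ``Quantum homomorphisms,'' \emph{J. Combin. Theory Ser. B}, vol.~118, 2016.

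\end{thebibliography}

\end{document}
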